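# PARTIALLY UPDATING MCMC ALGORITHMS ON LOG-CONCAVE TARGETS: A SQUARE ROOT THRESHOLD

Claude

*Autonomous unpublished manuscript*

Neal and Roberts showed, for product and exchangeable normal targets, that a Metropolis algorithm loses nothing by updating only a fraction of the components at each iteration. We determine how far this principle extends over all log-concave densities on $\mathbb R^d$, with arbitrary dependence and no smoothness. Let the acceptance rate be tuned to 0.234, or to any other fixed value. Up to logarithmic factors, updating $k$ randomly chosen components then takes at most $1+\sqrt d/k$ times as many iterations to mix from a warm start as updating all of them, and this factor is attained. Thus the principle holds for every log-concave target when $k\ge\sqrt d$. Below this threshold even exact Gibbs updates can be slower than the full-dimensional random walk. We also show that the expected squared jumping distance and the covariance determine the mixing time for every log-concave target when $k\ge d^{2/3}$, and that this second threshold is sharp too.

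## 1. Introduction.

A Markov chain Monte Carlo (MCMC) algorithm for a $d$-dimensional target may move one component at a time, all components together, or a block of intermediate size. Small blocks are cheaper. Large blocks are widely believed to cope better with dependence. The practitioner would like to know, without a separate analysis of each target, how much can be lost by making the cheap choice.

For random walk Metropolis (RWM) updates, Neal and Roberts [14] gave a striking answer. Extending the diffusion limit of [16], they showed that an algorithm which updates a fixed proportion of the components, tuned to accept with probability 0.234, is as efficient per iteration as the full-dimensional algorithm. They concluded that small blocks should be preferred. Their proofs cover smooth product densities and exchangeable normal densities. They conjectured that the conclusion holds more widely, and supported this by simulations of the expected squared jumping distance, or first-order efficiency. Two questions remain. Does the conclusion survive general dependence, and for how small a block? And does first-order efficiency measure mixing when no diffusion limit is available?

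Much has since been learned about each algorithm separately. For full-dimensional RWM, optimal scaling has been extended to smooth targets with sparse dependence [19]. For smooth, strongly log-concave targets with condition number $\kappa$, relaxation times of order at most $\kappa d$ are known for RWM [1], the Gibbs sampler [2] and single-site Metropolis-within-Gibbs [18]. Other regularity conditions are treated in [6, 12], and discontinuous product densities in [15]. For uniform distributions on isotropic convex bodies, Kook and Vempala [10] bound the relaxation time by roughly $d^2$ for hit-and-run and $d^3$ for the Gibbs sampler. Bounds of this kind describe the worst case over a class. They do not say which of two algorithms is faster on a given target.

In this paper we answer both questions, up to logarithmic factors, for all log-concave targets $\pi=e^{-V}$. Kinks and hard constraints are allowed. Let $T_k$ be the warm-start mixing time of the tuned algorithm which updates a random set $A$ of $k$ components. Measuring each component in its natural units, we prove that

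$$
\frac{\lambda d}{k}\,(\mathbb E|\nabla_AV|)^2\ \lesssim\ T_k\ \lesssim\ \frac{\lambda d}{k}\Big\{(\mathbb E|\nabla_AV|)^2+\mathbb E\max_i|\partial_iV|\Big\}, \tag{1.1}
$$

where $\lambda$ is the largest eigenvalue of the covariance matrix. The left-hand side is what first-order efficiency predicts. The extra term on the right reflects an obstruction which jumping distances do not see: the chain may have to wait for one particular component to be selected. We give an exchangeable target for which this term is needed. It is responsible for the thresholds $\sqrt d$ and $d^{2/3}$.

The proof uses no diffusion limit. As in [10], we bound a variance by writing a function as a divergence. We also use the log-concavity of local acceptance probabilities, familiar from [8], and a transport argument of the kind used for trace inequalities in [5]. The main new steps are a reduction from random blocks to coordinate lines which keeps the full gain $k$ (Lemma A.3), and a Hardy-type inequality for short coordinate chords (Lemma A.5).

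Section 2 describes the algorithm and the quantities in (1.1). Section 3 contains the general bounds, and Section 4 shows that they are sharp. Section 5 discusses their scope. All proofs are in the Appendix.

## 2. Algorithms and preliminaries.

Let $d\ge2$ and let $\pi=e^{-V}$ be a probability density, with $V:\mathbb R^d\to\mathbb R\cup\{\infty\}$ convex. For $A\subseteq\{1,\dots,d\}$, let $v_A$ be the vector $v$ with its components outside $A$ set to zero, and write $\nabla_AV=(\nabla V)_A$. From the state $x$, the RWM-within-Gibbs algorithm of [14] proposes

$$
Y=x+\sigma Z_A, \tag{2.1}
$$

where $A$ is uniform among the sets of size $k$ and $Z\sim N(0,I_d)$ is independent of $A$. The proposal is accepted with probability $1\wedge\pi(Y)/\pi(x)$. We allow any $1\le k\le d$.

Let $P$ be the transition kernel and $(X_n)$ the stationary chain. Write $a_k(\sigma)$ for its acceptance rate, and define the Dirichlet form and the first-order efficiency by

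$$
\mathcal E(f)=\tfrac12\mathbb E[(f(X_1)-f(X_0))^2],\qquad \mathrm{eff}_k=d^{-1}\mathbb E|X_1-X_0|^2 .
$$

We describe the roughness of $\pi$ by

$$
S(A)=\mathbb E_\pi|\nabla_AV|,\qquad S_k=\mathbb E[S(A)],\qquad S_\infty=\mathbb E_\pi\max_i|\partial_iV|,
$$

where the second expectation is over sets of size $k$. If $\pi$ is not smooth, these are understood as limits, as $\delta\downarrow0$, of the same quantities for $\pi*N(0,\delta I_d)$. The limits are monotone by Jensen's inequality, and finite because a log-concave density has bounded variation. A hard constraint thus contributes a surface integral.

We choose the units of each component so that

$$
\mathbb E_\pi|\partial_iV|=1,\qquad 1\le i\le d. \tag{2.2}
$$

This is no restriction on $\pi$. In the original units it means that component $i$ has proposal standard deviation $\sigma/\mathbb E_\pi|\partial_iV|$, for every $k$. For exchangeable targets, which include all those of [14], it only relabels $\sigma$. Let $\lambda$ be the largest eigenvalue of the covariance matrix in these units. Throughout, $c$ and $C$ are positive absolute constants whose values may change.

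LEMMA 2.1. *Under (2.2):*

(i) *$\lambda\ge1/3$, $\ 1\le S_\infty\le S_d\le d$, $\ \mathbb E[S(A)^2]\le2S_k^2$ and*

$$
\max\{\sqrt k,\ (k/d)S_d\}\le S_k\le\sqrt{k/d}\;S_d .
$$

(ii) *$1-\sigma S_k/2\le a_k(\sigma)\le C/(\sigma S_k)$.*

Fix $a\in(0,1)$, for instance $a=0.234$. We call the algorithm *tuned* if $a_k(\sigma)=a$. By Lemma 2.1 and continuity such a $\sigma$ exists, and it is of order $1/S_k$.

The *mixing time* of a kernel is the least $n$ such that, from every initial law $\mu_0\le2\pi$, the law after $n$ steps is within $1/4$ of $\pi$ in total variation. Let $T_k$ be the mixing time of the tuned algorithm. We write $x\lesssim y$ if $x\le C_a\log^7(10d\lambda)\,y$, where $C_a$ depends only on $a$.

## 3. RWM-within-Gibbs for log-concave target densities.

Our main estimate is a weak Poincaré inequality in the sense of [17]. It holds for every block size and every proposal variance.

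THEOREM 3.1. *Let $\pi$ be log-concave and satisfy (2.2). Let $1\le k\le d$, $\sigma>0$ and $0<\eta\le1/10$. Put $b=\sigma S_k$, $L=\log(d\lambda/\eta)$ and*

$$
\beta=C\,e^{C(b+b^2)/\eta}\,L^7\,\frac{\lambda d}{k}\Big(\frac1{\sigma^2}+\frac{S_\infty}{\eta}\Big).
$$

*Then, for every bounded measurable $f$,*

$$
\operatorname{Var}_\pi(f)\le\beta\,\mathcal E(f)+\eta\|f\|_\infty^2 . \tag{3.1}
$$

*Consequently, if $\mu_0\le M\pi$, then*

$$
\chi^2(\mu_0P^n\,|\,\pi)\le Me^{-n/\beta}+\eta M^2 . \tag{3.2}
$$

The last term of (3.1) cannot be dropped. Near a corner of a cube the acceptance probability is at most about $2^{-k}$, so the spectral gap is exponentially small in $k$. The exponential factor in $\beta$ is bounded if we take $\sigma=\eta/S_k$, and the dependence on the accuracy is then polynomial.

For the tuned algorithm we obtain (1.1).

THEOREM 3.2. *For every log-concave $\pi$ satisfying (2.2) and every $1\le k\le d$,*

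$$
c\,a^2\,\frac{\lambda d}{k}S_k^2\ \le\ T_k\ \lesssim\ \frac{\lambda d}{k}\,(S_k^2+S_\infty).
$$

In particular, full-dimensional RWM mixes in $\lambda S_d^2$ iterations, up to logarithmic factors, on every log-concave target. The comparison between block sizes follows.

COROLLARY 3.3. *For every log-concave $\pi$ satisfying (2.2) and every $1\le k\le d$, the tuned algorithms satisfy the following.*

(i) $\dfrac kd\,T_d\ \lesssim\ T_k\ \lesssim\ \Big(1+\dfrac{\sqrt d}{k}\Big)T_d$.

(ii) $\dfrac{\lambda}{\mathrm{eff}_k}\ \lesssim\ T_k\ \lesssim\ \Big(1+\dfrac{d}{k^{3/2}}\Big)\dfrac{\lambda}{\mathrm{eff}_k}$.

(iii) *If $V$ is finite and $\mathbb E_\pi|\partial_iV|^p\le\gamma^p$ for all $i$ and some $p\ge2$, then*

$$
\lambda d\ \lesssim\ T_k\ \lesssim\ \gamma^2\Big(1+\frac{d^{1/p}}k\Big)\lambda d .
$$

Part (i) says that, whatever the dependence, enlarging the blocks from size $\sqrt d$ to size $d$ saves at most a logarithmic factor. Part (ii) justifies first-order efficiency as a measure of mixing for $k\ge d^{2/3}$. Both ranges contain the regime of [14], where $k$ is proportional to $d$. By part (iii), the block size is irrelevant over a wider range if the score has lighter tails. The eighth moment condition imposed in [14] gives $k\ge d^{1/8}$. With exponential tails we may take $p$ of order $\log d$, and all block sizes are equivalent up to logarithms.

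For the exchangeable normal with correlation $\rho\ge0$, $\lambda$ is of order $1+d\rho/(1-\rho)$. We recover the time scale $d^2$ of [14], Theorem 5.3, now for every $k$. For the uniform distribution on a cube, $S_k=k$ and $S_\infty=d$. Hence $T_k$ is of order $dk$, up to logarithms, for $k\ge\sqrt d$, and the first inequality in (i) is attained.

We also obtain a bound for the block Gibbs sampler, which draws $x_A$ exactly from its conditional distribution.

COROLLARY 3.4. *For every log-concave $\pi$ satisfying (2.2), the Gibbs sampler with uniformly random blocks of size $k$ has mixing time $\lesssim\lambda dS_\infty/k$.*

## 4. Partial updating on a censored sample.

We now show that the term $S_\infty$ is needed, and not only for Metropolis updates. Let $F(t)=1/(1+e^{-t})$ and $1\le N\le d$. Draw $d+N$ independent variables with distribution function $F$, discard the $N$ largest, and list the rest in random order. The resulting density is

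$$
\pi(x)\ \propto\ \{1-F(\max_ix_i)\}^N\prod_{i=1}^dF'(x_i). \tag{4.3}
$$

It is positive, continuous, exchangeable and log-concave.

THEOREM 4.1. *Rescale (4.3) so that (2.2) holds. Then:*

(i) *$\lambda\le C$, $\ S_\infty\le CN$, $\ S_k\le C(\sqrt k+Nk/d)$ and $\mathbb E_\pi|\partial_iV|^p\le C^p(1+N^p/d)$.*

(ii) *Let $k\le d/2$. Any algorithm which chooses $A$ uniformly among the sets of size $k$, and then applies a $\pi$-reversible kernel changing only $x_A$, has mixing time at least $cNd/k$.*

Part (ii) covers RWM-within-Gibbs with any proposal variance, Langevin updates within Gibbs and exact Gibbs updates. The reason is simple. The largest component fluctuates on the scale $N^{-1/2}$, but it is only about $1/N$ from the second largest. An update typically changes it only if the block contains the leading component before or after the move, and then by an amount of order $1/N$. Meanwhile the other components jump freely, so first-order efficiency gives no warning.

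COROLLARY 4.2. *The upper bounds in Corollary 3.3 are sharp up to logarithmic factors. For the target (4.3) and $k\le d/2$:*

(i) *If $N=\lceil\sqrt d\,\rceil$, then $T_d\lesssim d$ and $T_k\ge c\,d^{3/2}/k$.*

(ii) *If $N=\lceil d/\sqrt k\,\rceil$, then $\lambda/\mathrm{eff}_k\le C_ad$ and $T_k\ge c\,d^2/k^{3/2}$.*

(iii) *If $N=\lceil d^{1/p}\rceil$, then we may take $\gamma=C$, and $T_k\ge c\,d^{1+1/p}/k$.*

In case (i) the covariance and the Fisher information per component are bounded. Yet the ordinary single-site Gibbs sampler needs about $\sqrt d$ times as many iterations as full-dimensional RWM.

## 5. Discussion.

Within the log-concave class, the conclusion of [14] needs no assumption on dependence or smoothness. It does need a lower limit on the block size, and that limit is $\sqrt d$. Strong correlation is not what makes small blocks fail, since it enters through $\lambda$ in the same way for every $k$. They can fail only if the largest component of the score is, on average, much bigger than a typical one.

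These comparisons count iterations. If the cost of an iteration hardly depends on $k$, blocks of size $\sqrt d$ are always safe and smaller ones are not. If the cost is proportional to $k$, Corollary 3.3(i) shows that any $k\le\sqrt d$ is cheaper than full-dimensional updating by a factor of at least $\sqrt d$, up to logarithms.

Our results concern orders of magnitude from warm starts. They do not identify the best acceptance rate, and the power of the logarithm is unlikely to be optimal. As in [14], the proposals make no use of the correlations of the target. Outside the range $k\ge d^{2/3}$, the upper bound in Theorem 3.2 is attained by some targets but need not be attained by all. Deterministic scans and cold starts are left open.

## APPENDIX

We use the Prékopa–Leindler inequality, its consequence that marginals of log-concave functions are log-concave, and three further known facts.

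(F1) A log-concave density on $\mathbb R$ with variance $s^2$ is bounded by $1/s$. Any density on $\mathbb R$ bounded by $h$ has variance at least $1/(12h^2)$. Hence, if $m_1\le Mm_0$ are probability measures and $m_0$ is log-concave,

$$
(12M^2)^{-1}\operatorname{Cov}(m_0)\le\operatorname{Cov}(m_1)\le M\operatorname{Cov}(m_0).
$$

(F2) A log-concave probability measure on $\mathbb R^n$, $n\ge2$, has Poincaré constant at most $C\|\operatorname{Cov}\|_{\rm op}\log n$ [9]. (The logarithm is removed in [4], but we do not need this.) If the Poincaré constant is at most $\rho^2$, a 1-Lipschitz function deviates from its mean by more than $s$ with probability at most $Ce^{-cs/\rho}$ [3].

(F3) Let $W$ be smooth and convex with $e^{-W}$ integrable. Let $\mathcal L=\Delta-\nabla W\cdot\nabla$ and $P_t=e^{t\mathcal L}$. Then $\|\nabla^2\phi\|\le\|\mathcal L\phi\|$ in $L^2(e^{-W})$ for $\phi$ in the domain of $\mathcal L$, and $\|\nabla P_t\phi\|_\infty\le t^{-1/2}\|\phi\|_\infty$ [3]. Matrices carry the Hilbert–Schmidt norm.

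### A.1. Proofs of Section 2.

PROOF OF LEMMA 2.1. We write the argument for smooth $\pi$; each step passes to the limit.

(i) Each marginal density has total variation at most 1, so it is bounded by $1/2$. Thus $\lambda\ge1/3$ by (F1). For a fixed vector $v$ and a random set $A$,

$$
|v_A|\ge\|v_A\|_1/\sqrt k,\qquad (k/d)|v|=|\mathbb Ev_A|\le\mathbb E|v_A|\le\sqrt{k/d}\,|v| .
$$

Taking $v=\nabla V$ gives $S(A)\ge\sqrt k$ and the bounds on $S_k$. The bounds on $S_\infty$ and $S_d$ follow from $|v_1|\le\|v\|_\infty\le|v|\le\|v\|_1$.

Exchanging one element of $A$ changes $S(A)$ by at most 1. Revealing the elements one at a time therefore gives a martingale with increments bounded by 1, so $\operatorname{Var}S(A)\le k\le S_k^2$.

(ii) Let $\omega(v)=\int\pi(x)\wedge\pi(x+v)\,dx$ and $[v]=\mathbb E_\pi|v\cdot\nabla V|$. Then $a_k(\sigma)=\mathbb E\,\omega(\sigma Z_A)$ and $\omega(v)\ge1-[v]/2$. Given $A$, the mean of $[Z_A]$ is $S(A)\,\mathbb E|Z_1|$. This proves the lower bound.

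The function $t\mapsto\omega(tv)$ is log-concave, with right derivative $-[v]/2$ at zero. Hence $\omega(v)\le e^{-[v]/2}$. Latała's inequality [11] states that a seminorm of a log-concave vector is at most $t$ times its mean with probability at most $Ct$. It gives $a_k(\sigma)\le C\,\mathbb E[1/(\sigma S(A))]$. Finally, by Chebyshev's inequality,

$$
\mathbb E\frac1{S(A)}\le\frac2{S_k}+\frac1{\sqrt k}\,\frac{4k}{S_k^2}\le\frac6{S_k}.\qquad\square
$$

### A.2. Proofs of Section 3.

It suffices to prove (3.1) for $\eta$ below a small absolute constant, with $C\eta$ in place of the final $\eta$. By approximation we may take $f\in C_c^\infty$ with $|f|\le1$. We may also replace $\pi$ by a slight Gaussian smoothing, since $\operatorname{Var}_\pi(f)$ and $\mathcal E(f)$ are continuous in $\pi\in L^1$. Thus $V$ is smooth and finite, the covariance is at most $2\lambda I$, and $S(A)$, $S_\infty$ and (2.2) give upper bounds for the corresponding integrals. Put

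$$
\varepsilon=e^{-10L},\quad r=\frac\eta{S_\infty},\quad G=\frac{40L}r,\quad \theta=C_0\Big(1+\frac{b+b^2}\eta\Big),\quad\alpha=e^{-2\theta},
$$

$$
\rho^2=C_1\lambda L,\qquad R=C_2\rho L,
$$

where $C_0,C_1,C_2$ are sufficiently large absolute constants, chosen in this order. For small $\eta$ we have $1\le G\le e^{2L}$.

We represent the accept/reject step by an extra coordinate. Write $y=(x,u)\in\mathbb R^{d+1}$, with vectors of $\mathbb R^d$ acting on $x$ only. Let

$$
m(dy)=e^{-u}\,dx\,du,\qquad K=\{y:u\ge V(x)\},\qquad q_A(y)=\mathbb P_Z(y+\sigma Z_A\in K).
$$

Then $m(K)=1$, and $\int1_K(y)1_K(y+v)e^{-u}du=\pi(x)\wedge\pi(x+v)$. Therefore

$$
2\mathcal E(f)=\int_KQ\,dm,\qquad Q(y)=\mathbb E\big[1_K(y+\sigma Z_A)\{f(x+\sigma Z_A)-f(x)\}^2\big]. \tag{A.1}
$$

Let $B$ be the unit $\ell_1$ ball of $\mathbb R^d$. We first find a large convex set on which acceptance probabilities are bounded below.

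LEMMA A.1. *There is a closed convex epigraph $K_2$ with $m(K_2)\ge1-2\eta$ such that $K_3=K_2+rB$ is contained in $K$, and*

$$
\mathbb E[-\log q_A(y)]\le\theta,\qquad y\in K_3, \tag{A.2}
$$

*both when $A$ is uniform of size $k$ and when it is uniform of size $k-1$.*

PROOF. Let $K_1=\{y:y+rB\subseteq K\}$. Fix a level set $\{V\le u\}$, and a point $x$ in it with $(x,u)\notin K_1$. For some $s<r$, the set $x+sB$ touches the boundary from inside, at a point with outer normal $n$. Let $i$ be the first index with $|n_i|=\|n\|_\infty$. Then $x+s\operatorname{sgn}(n_i)e_i$ is also a boundary point with normal $n$. So all such $x$ are swept out by segments of length $r$, one from each boundary point, and their volume is at most $r\int_{\{V=u\}}\|n\|_\infty$. The coarea formula gives

$$
m(K\setminus K_1)\le rS_\infty=\eta. \tag{A.3}
$$

Fix $A$. Let $q(y)=\mathbb P(y+\sigma Z_A\in K_1)$ and $U_A=-\log q$. The function $U_A$ is nonnegative, convex, lower semicontinuous and nonincreasing in $u$. By Jensen's inequality,

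$$
\int_{K_1}U_A\,dm\le\int qU_A\,dm=:\mathcal H(\sigma^2).
$$

We claim that

$$
\mathcal H(\sigma^2)\le C\{\eta+\sigma S(A)+\sigma^2S(A)^2\}. \tag{A.4}
$$

Let $M(t)=m(U_A\le t)$, which is nondecreasing and log-concave, and let $M_0=m(K_1)$. Then

$$
\int_0^\infty e^{-t}|M(t)-M_0|\,dt\le\int|q-1_{K_1}|\,dm\le2\eta+\sigma S(A)=:\kappa .
$$

By monotonicity, $M(1)\ge M_0-C\kappa$ and $M(2)\le M_0+C\kappa$. If $\kappa$ is below a small absolute constant, log-concavity gives $M(t)\le M_0e^{C\kappa t}$ for $t\ge2$. Hence

$$
\mathcal H(\sigma^2)=\int_0^\infty(t-1)e^{-t}\{M(t)-M_0\}\,dt\le C\kappa .
$$

This proves (A.4) when $\sigma S(A)\le c$.

Next, $\mathcal H(t)/M_0$ is the gain in differential entropy when $\sqrt tZ_A$ is added to a vector with law $m(\cdot\,|K_1)$. Entropy gains from independent summands are subadditive (see [7]), so $\mathcal H(\sigma^2)\le n\mathcal H(\sigma^2/n)$. Taking $n=\lceil(\sigma S(A)/c)^2\rceil$ completes (A.4).

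Let $\Psi$ be the sum of the averages of $U_A$ over sets of size $k$ and of size $k-1$. Since $S(A)$ is increasing in $A$, (A.4) and Lemma 2.1 give $\int_{K_1}\Psi\,dm\le\eta\theta$. Take $K_2=K_1\cap\{\Psi\le\theta\}$ and apply Markov's inequality. Finally, $q_A(y+z)\ge e^{-U_A(y)}$ for $z\in rB$, which gives (A.2). □

We now replace $V$ by a Lipschitz potential whose epigraph lies almost entirely in $K_3$.

LEMMA A.2. *There is a smooth convex $W$ with $|\partial_iW|\le G$ for all $i$, such that*

$$
\int|\pi-e^{-W}|\,dx\le C\eta,\qquad\int_\Lambda e^{-W}dx\le\varepsilon^3,\qquad\text{where }\Lambda=\{x:(x,W(x))\notin K_3\}.
$$

PROOF. Let $K_2$ be the epigraph of $V_2$, so that $V_2\ge V$. Put $W_0(x)=\min_z\{V_2(x-z)+G\|z\|_1\}$. Let $W$ be a symmetric mollification of $W_0$ with $W_0\le W\le W_0+\eta$. It is convex, with $|\partial_iW|\le G$.

If the minimizer has $\|z\|_1\le r$, then $x\notin\Lambda$. Writing $\pi^s(x)=\max_{z\in sB}\pi(x+z)$, we therefore have

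$$
e^{-W(x)}\le\sum_{j\ge1}e^{-jGr}\pi^{(j+1)r}(x),\qquad x\in\Lambda .
$$

Let $\pi_r(x)=\min_{z\in rB}\pi(x+z)$ and $t=r/(r+s)$. Log-concavity gives

$$
\pi((1-t)x_0+tx_1)\ge\pi_r(x_0)^{1-t}\,\pi^s(x_1)^t .
$$

Since $\int\pi_r=m(K_1)\ge1/2$, the Prékopa–Leindler inequality yields $\int\pi^s\le2^{s/r}$. Thus $\int_\Lambda e^{-W}\le\sum_{j\ge1}2^{j+1}e^{-40Lj}\le\varepsilon^3$.

Off $\Lambda$ we have $e^{-W}\le\pi$. Also $\int e^{-W}\ge e^{-\eta}m(K_2)\ge1-3\eta$. These facts give the first bound. □

Let $\Omega$ be the epigraph of $W$ and let $\nu$ be the restriction of $m$ to $\Omega$. Then $\nu(\Omega\setminus K_3)\le\varepsilon^3$. From now on $\|\cdot\|$ is the norm of $L^2(e^{-W})$. Applying (F1) to the normalization of $\pi\wedge e^{-W}$ shows that the normalization of $e^{-W}$ has covariance at most $C\lambda I$. By (F2), its Poincaré constant is at most $\rho^2$.

The next lemma passes from blocks to coordinate lines. Define

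$$
\bar f(y)=\mathbb E[f(x+\sigma Z_A)\mid y+\sigma Z_A\in K],\qquad y\in K_3,
$$

and $\bar f=0$ elsewhere. The averaging is over both $A$ and $Z$.

LEMMA A.3. *On $K_3$ we have $(f-\bar f)^2\le Q/\alpha$. Moreover, there are functions $D_i\ge0$ on $K_3$ with $\sum_iD_i\le(d/k)Q$ and the following property. If $I\subseteq K_3$ is a segment of length $\ell$ parallel to $e_i$, and $j$ is a Lipschitz function on $I$ vanishing at both ends, then*

$$
\Big(\int_I\bar f\,j'\Big)^2\le C\alpha^{-3}\int_ID_i\ \int_I\Big\{\Big(1+\frac\sigma\ell\Big)j'^2+\frac{j^2}{\sigma^2}\Big\}. \tag{A.5}
$$

PROOF. By (A.2) and Jensen's inequality, $\mathbb Eq_A\ge\alpha$ on $K_3$. The first claim follows by Cauchy–Schwarz.

Fix $y\in K_3$ and let $\Xi=1_K(y+\sigma Z_A)\{f(x+\sigma Z_A)-\bar f(y)\}$. Then $\mathbb E\Xi=0$ and $\mathbb E\Xi^2\le Q(y)$. Put

$$
\xi_i(z)=\mathbb E[\Xi\mid i\in A,\ Z_i=z],\qquad D_i(y)=\mathbb E\,\xi_i(Z_i)^2 .
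$$

For constants $h_i$, sampling without replacement gives $\operatorname{Var}(\sum_{i\in A}h_i)\le(k/d)\sum_ih_i^2$. Conditioning on $A$, we deduce that $\sum_{i\in A}\xi_i(Z_i)$ has variance at most $(k/d)\sum_iD_i(y)$. Its covariance with $\Xi$ equals $(k/d)\sum_iD_i(y)$. Cauchy–Schwarz now gives $\sum_iD_i\le(d/k)Q$.

Parametrize the line through $I$ by its $i$th coordinate $t$, writing its points as $y_t=(x_t,u)$. Let $A'$ be uniform among the sets of size $k-1$ not containing $i$. Put

$$
p(t)=\mathbb Eq_{A'}(y_t),\qquad h(t)=\mathbb E[f(x_t+\sigma Z_{A'})\mid y_t+\sigma Z_{A'}\in K],
$$

with $h=0$ where $p=0$. If $\varphi_\sigma$ is the $N(0,\sigma^2)$ density, then

$$
D_i(t)=\int\varphi_\sigma(s-t)\,p(s)^2\{h(s)-\bar f(t)\}^2ds,\qquad t\in I .
$$

Let $v=\varphi_\sigma*p^2$. We claim that

$$
v(t)\ge c\,\alpha^2(1+\sigma/\ell)^{-1},\qquad t\in I. \tag{A.6}
$$

Conditioning on an event of probability at least $1/2$ at most doubles the left-hand side of (A.2). If $k\le d/2$, condition a set of size $k-1$ not to contain $i$. This gives $p\ge\alpha$ on $I$, and (A.6) follows. If $k>d/2$, condition a set of size $k$ to contain $i$. This gives $\varphi_\sigma*p\ge\alpha$ on $I$, so $v\ge\alpha^2$.

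Let $\tilde h(t)$ be the mean of $h$ under the density $s\mapsto\varphi_\sigma(s-t)p(s)^2/v(t)$. Then $\sigma^2\tilde h'(t)$ is the covariance of $s$ and $h(s)$ under this density. The density is at most $\varphi_\sigma(s-t)/v(t)$, so $s$ has variance at most $C\sigma^2\log(e/v)$. Hence

$$
(\bar f-\tilde h)^2\le D_i/v,\qquad\tilde h'^2\le C\sigma^{-2}\log(e/v)\,D_i/v .
$$

Write $\int\bar fj'=\int(\bar f-\tilde h)j'-\int\tilde h'j$ and apply Cauchy–Schwarz. We obtain (A.5) from (A.6), the resulting bound $\log(e/v)\le C\alpha^{-1}(1+\sigma/\ell)$, and $\int j^2\le\ell^2\int j'^2$. □

The factor $\sigma/\ell$ in (A.5) is the price of rejections on short chords. The next two lemmas control it.

LEMMA A.4. *Let $m_0$ be a probability measure with density proportional to $e^{-u}$ on an open convex set $O\subseteq\mathbb R^n\times\mathbb R$, where $1\le n\le d$. Suppose that its first $n$ coordinates have covariance at most $C\lambda I$. Let $g>0$ be concave on $O$, with $m_0(g\ge\delta)\ge1/e$.*

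*Then there is a vector field $\zeta=(\zeta_x,\zeta_u)$ such that $\mathrm{id}+\zeta$ sends $m_0$ to $m_0(\cdot\,|\,g\ge\delta)$ and $m_0(|\zeta_x|>s)\le Ce^{-cs/\rho}$. For bounded, locally Lipschitz $\Phi\ge0$ and $0<h\le\delta/2$,*

$$
\int_{\{g<h\}}\Phi\,dm_0\le\frac{2h}\delta\int\{\Phi+(\zeta\cdot\nabla\Phi)_-\}\,dm_0 . \tag{A.7}
$$

PROOF. Choose the Euclidean metric in which $u$ is rescaled to have variance $\lambda$. By (F2), the Poincaré constant of $m_0$ is at most $\rho^2$. Let $\mathrm{id}+\zeta$ be the Brenier map to $m_0(\cdot\,|\,g\ge\delta)$.

By (F2) and Kantorovich duality, two probability measures bounded by $Mm_0$ are within $C\rho\log(eM)$ in the Wasserstein distance $\mathcal W_1$. Suppose that an optimal coupling of them moves mass $\kappa>0$ further than $s$. The restriction of an optimal coupling is optimal, and here its normalized marginals are bounded by $(M/\kappa)m_0$. Thus $s\le C\rho\log(eM/\kappa)$. This tail bound shows that the $\mathcal W_2$ distance is also at most $C\rho\log(eM)$. Repeating the restriction argument for $\mathcal W_2$ gives the tail bound for $\zeta$.

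The Monge–Ampère equation holds almost everywhere [13]:

$$
\det(I+\nabla\zeta)=m_0(g\ge\delta)\,e^{\zeta_u}.
$$

Since $I+\nabla\zeta$ has positive eigenvalues, $\operatorname{tr}\nabla\zeta\ge\zeta_u-1$. The singular part of $\operatorname{div}\zeta$ is nonnegative. So, for Lipschitz $\psi\ge0$ with compact support in $O$,

$$
\int\zeta\cdot\nabla\psi\,dm_0\le\int\psi\,dm_0 .
$$

Take $\psi=\Phi\,(g\wedge h)\,\psi_1\psi_2$. Here $\psi_1=1\wedge(\operatorname{dist}(\cdot,\partial O)/s-1)_+$, and $\psi_2$ is a cutoff at distance $1/s$ with gradient at most $s$. The distance to $\partial O$ is concave on $O$, so $\zeta\cdot\nabla\psi_1\ge-2\cdot1\{\operatorname{dist}(\cdot,\partial O)<2s\}$. Thus the terms containing derivatives of the cutoffs are bounded below by $o(1)$ as $s\to0$. By concavity again, $\zeta\cdot\nabla g\ge\delta-g\ge\delta/2$ on $\{g<h\}$. Letting $s\to0$ proves (A.7). □

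Fix $i$ and write $y'=(x_{-i},u)$. Let $I(y')$ be the chord of $\Omega$ in direction $e_i$ over $y'$, and let $\ell(y')$ be its length. Let $\mu=e^{-u}dy'$ on the open convex set $\{u>\min_{x_i}W\}$, so that $\nu=dx_i\,\mu(dy')$. A change of variables shows that

$$
\text{the images of $\mu$ under the two endpoint maps sum to }|\partial_iW|e^{-W}dx\le Ge^{-W}dx. \tag{A.8}
$$

LEMMA A.5. *Let $\phi$ be smooth and bounded on $\mathbb R^d$, and put $H=R^{-1}\|\phi\|+\|\nabla\phi\|+\varepsilon\|\phi\|_\infty$. Then*

$$
\int\big(1+G\wedge\ell^{-1}\big)\max_I\phi^2\,d\mu\le CL^3R^2H^2 . \tag{A.9}
$$

PROOF. Write $\mathcal N(\phi)=\int\max_I\phi^2\,d\mu$, and write $\mathcal M(\phi)$ for the left-hand side of (A.9). We apply Lemma A.4 twice and then decompose $\phi$ by scale.

*Step 1.* On $\Omega$, let $g$ be the distance to the right endpoint of the chord. It is concave, so $\omega(\delta)=\nu(g\ge\delta)=\int(\ell-\delta)_+d\mu$ is log-concave. By (2.2) and Lemma A.2,

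$$
\omega(1)=\int e^{-W(x)}\wedge e^{-W(x+e_i)}\,dx\ge\tfrac12-C\eta\ge\omega(0)/e .
$$

Apply Lemma A.4 to the normalization of $\nu$, with $\delta=1$ and $\Phi=\phi^2$. Dividing by $h$ and letting $h\to0$ bounds the $\mu$-integral of $\phi^2$ at the right endpoint by $2\int(\phi^2+2|\zeta_x||\phi||\nabla\phi|)\,d\nu$. The maximum over the chord exceeds the endpoint value by at most $2\int_I|\phi||\nabla\phi|$. Our choice of $R$ gives $\int_{|\zeta_x|>R}|\zeta_x|^2d\nu\le\varepsilon^6$. Therefore, for every bounded, locally Lipschitz $\phi$,

$$
\mathcal N(\phi)\le C\big(\|\phi\|^2+R\|\phi\|\|\nabla\phi\|+\varepsilon^3\|\phi\|_\infty\|\nabla\phi\|\big). \tag{A.10}
$$

*Step 2.* Let $\bar\mu$ be the normalization of $\mu$, and let $\bar\ell$ be the mean of $\ell$ under $\bar\mu$. By log-concavity of $\omega$,

$$
1/\bar\ell=-\omega'(0)/\omega(0)\le\log\{\omega(0)/\omega(1)\}\le1 .
$$

Since $\ell$ is concave, $s(h)=\bar\mu(\ell\ge h)$ is log-concave. Also $s(\ell)$ is stochastically at least uniform on $[0,1]$. Jensen's inequality gives $\log s(\bar\ell)\ge\int\log s(\ell)\,d\bar\mu\ge-1$.

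The measure $\bar\mu(\cdot\,|\,\ell\ge\bar\ell)$ is thus bounded both by $e\bar\mu$ and by $e(\ell/\bar\ell)\bar\mu$. Now $(\ell/\bar\ell)\bar\mu$ is the normalized marginal of $\nu$. By (F1), $x_{-i}$ has covariance at most $C\lambda I$ under $\bar\mu$. So Lemma A.4 applies to $\bar\mu$, with $g=\ell$ and $\delta=\bar\ell$.

Take $\Phi(y')=\max_{I(y')}\phi^2$, which is locally Lipschitz. Move a maximizing point in a straight line towards the right endpoint of $I(y'+\zeta)$. It stays in $\Omega$, and its projection has velocity $\zeta$. Hence, almost everywhere,

$$
(\zeta\cdot\nabla\Phi)_-\le2\varrho\,\max_I|\phi|\,\max_I|\nabla\phi| .
$$

Here $\varrho$ is $|\zeta_x|$ plus the largest difference in $x_i$ between a point of $I(y')$ and a point of $I(y'+\zeta)$. By (A.8) and (F2), the $i$th coordinates of the endpoints have exponential tails about the mean of $x_i$. The image of $\mu$ under $\mathrm{id}+\zeta$ is at most $e\mu$. Thus $\mu(\varrho>s)\le CGe^{-cs/\rho}$, and $\int_{\varrho>R}\varrho\,d\mu\le\varepsilon^3$. From (A.7),

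$$
\int_{\{\ell<h\}}\max_I\phi^2\,d\mu\le Ch\big\{\mathcal N(\phi)+R\,\mathcal N(\phi)^{1/2}\mathcal N(|\nabla\phi|)^{1/2}+\varepsilon^3\|\phi\|_\infty\|\nabla\phi\|_\infty\big\}.
$$

This holds for all $h>0$, being trivial for $h\ge1/2$. Since $G\wedge\ell^{-1}\le1+\int_1^G1\{\ell<1/s\}\,ds$, we obtain

$$
\mathcal M(\phi)\le CL\big\{\mathcal N(\phi)+R\,\mathcal N(\phi)^{1/2}\mathcal N(|\nabla\phi|)^{1/2}+\varepsilon^3\|\phi\|_\infty\|\nabla\phi\|_\infty\big\}. \tag{A.11}
$$

*Step 3.* Let $J=\lceil\log_2G\rceil\le CL$ and $\tau_j=2^{-j}R$, so that $\varepsilon\le\tau_j\le R$ for $0\le j\le J$. With $P_t$ as in (F3), write $\phi=\sum_{j=0}^J\phi_j+\phi_*$, where

$$
\phi_0=P_{\tau_0^2}\phi,\qquad\phi_j=(P_{\tau_j^2}-P_{\tau_{j-1}^2})\phi,\qquad\phi_*=\phi-P_{\tau_J^2}\phi .
$$

The spectral theorem and (F3) give

$$
\|\phi_j\|\le C\tau_jH,\qquad\|\nabla\phi_j\|\le CH,\qquad\|\phi_j\|_\infty\le CH/\varepsilon,
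$$

$$
\|\nabla^2\phi_j\|\le CH/\tau_j,\qquad\|\nabla\phi_j\|_\infty\le CH/(\varepsilon\tau_j).
$$

By (A.10), $\mathcal N(\phi_j)\le CR\tau_jH^2$ and $\mathcal N(|\nabla\phi_j|)\le CRH^2/\tau_j$. So (A.11) gives $\mathcal M(\phi_j)\le CLR^2H^2$.

The first three bounds also hold for $\phi_*$, with $j=J$. Hence $\mathcal M(\phi_*)\le2G\mathcal N(\phi_*)\le CR^2H^2$. The triangle inequality for $\mathcal M^{1/2}$ proves (A.9). □

PROOF OF THEOREM 3.1. Let $\mathcal V=\min_s\|f-s\|^2\le2$. By Lemma A.2, $\operatorname{Var}_\pi(f)\le\mathcal V+C\eta$. Define the smooth functions

$$
g=f-P_{\rho^2}f,\qquad w=\nabla\int_0^{\rho^2}P_tf\,dt .
$$

Then $\operatorname{div}(we^{-W})=-ge^{-W}$. The Poincaré inequality, the spectral theorem and (F3) give

$$
\int fg\,e^{-W}\ge\tfrac12\mathcal V,\qquad\|w\|^2\le\rho^2\mathcal V,\qquad\|\nabla w\|^2\le\|g\|^2\le\mathcal V,\qquad\|w\|_\infty\le2\rho . \tag{A.12}
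$$

On $\Omega$, put $\chi=1\wedge(u-W)$ and $j_i=\chi w_i$. Each $j_i$ vanishes on $\partial\Omega$. Since $\int_{W}^\infty\chi e^{-u}du=(1-e^{-1})e^{-W}$,

$$
\tfrac14\mathcal V\le-\int f\sum_i\partial_ij_i\,d\nu=-\int(f-\bar f)\sum_i\partial_ij_i\,d\nu-\sum_i\int\bar f\,\partial_ij_i\,d\nu . \tag{A.13}
$$

For the first term on the right,

$$
\Big|\sum_i\partial_ij_i\Big|\le|\operatorname{div}w|+|w\cdot\nabla W|\le2\sqrt d\,|\nabla w|+|g| .
$$

By (A.1) and Lemma A.3, this term is at most $C\{d\,\mathcal V\mathcal E(f)/\alpha\}^{1/2}+C\eta$. The last summand accounts for $\Omega\setminus K_3$.

We treat the second term chord by chord. On a chord of length $\ell$, the function $\chi$ is concave and $\chi\le1\wedge G\ell$. Therefore

$$
\int_I|\partial_i\chi|\le2(1\wedge G\ell),\qquad\int_I(\partial_i\chi)^2\le2G(1\wedge G\ell). \tag{A.14}
$$

Call a chord *bad* if it is not contained in $K_3$. By convexity, one of its endpoints then lies over $\Lambda$, so $\mu(\text{bad})\le G\varepsilon^3$ by (A.8). The conditional variance of $x_i$ on a chord is $\ell^2/12$, so $\int\ell^2d\mu=\int\ell\,d\nu\le C\sqrt\lambda$. By Cauchy–Schwarz, $\nu(\text{bad})\le C(G\varepsilon^3\sqrt\lambda)^{1/2}$. The bad chords in all directions thus contribute at most

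$$
\sum_i\big\{\|\partial_iw_i\|\,\nu(\text{bad})^{1/2}+2\|w\|_\infty\,\mu(\text{bad})\big\}\le C\eta .
$$

On the other chords we apply (A.5). Note that $(1+\sigma/\ell)(1\wedge G\ell)\le1+\sigma(G\wedge\ell^{-1})$. By (A.14),

$$
\int\Big(1+\frac\sigma\ell\Big)(\partial_ij_i)^2d\nu\le C(1+\sigma)G\big\{\|\partial_iw_i\|^2+\mathcal M(w_i)\big\},
$$

where $\mathcal M$ refers to direction $i$. Apply Lemma A.5 to each $w_i$, with $H=H_i$. By (A.12), $\sum_iH_i^2\le C(\mathcal V+d\varepsilon^2\rho^2)\le C(\mathcal V+\eta)$. Hence

$$
\sum_i\int\Big\{\Big(1+\frac\sigma\ell\Big)(\partial_ij_i)^2+\frac{j_i^2}{\sigma^2}\Big\}d\nu\le C\Big\{(1+\sigma)GL^3R^2+\frac{\rho^2}{\sigma^2}\Big\}(\mathcal V+\eta).
$$

Also $\sum_i\int_{K_3}D_i\,dm\le2(d/k)\mathcal E(f)$. Cauchy–Schwarz over chords and directions turns (A.13) into

$$
\mathcal V\le C\{\beta_0\,\mathcal E(f)(\mathcal V+\eta)\}^{1/2}+C\eta,\qquad\beta_0=\frac{d}{k\alpha^3}\Big\{(1+\sigma)GL^3R^2+\frac{\rho^2}{\sigma^2}+k\Big\}.
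$$

Thus $\mathcal V\le C\beta_0\mathcal E(f)+C\eta$. Finally, $GL^3R^2\le CL^7\lambda S_\infty/\eta$, while $\sigma\le b$ and $k\le b^2/\sigma^2$ by Lemma 2.1. Absorbing the powers of $b$ into the exponential proves (3.1).

For (3.2), note that $P$ is positive semidefinite. Indeed, the Gaussian kernel is positive semidefinite, and so is $\pi(x)\wedge\pi(x')=\int_0^\infty1\{\pi(x)>s\}1\{\pi(x')>s\}\,ds$. Hence $\operatorname{Var}_\pi(f)-\operatorname{Var}_\pi(Pf)\ge\mathcal E(f)$. As $P$ does not increase the supremum norm and $\beta\ge1$, iterating (3.1) gives

$$
\operatorname{Var}_\pi(P^nf)-\eta\|f\|_\infty^2\le(1-1/\beta)^n\{\operatorname{Var}_\pi(f)-\eta\|f\|_\infty^2\}. \tag{A.21}
$$

Take $f=d\mu_0/d\pi$. □

All our lower bounds use the following test.

LEMMA A.6. *Consider a $\pi$-reversible chain with Dirichlet form $\mathcal E$. If $f(X_0)$ has a log-concave density with variance $s^2$, the mixing time is at least $cs^2/\mathcal E(f)$.*

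PROOF. We may suppose that $f$ has median zero. By the spectral theorem, $\mathbb E[(f(X_n)-f(X_0))^2]\le2n\mathcal E(f)$. By (F1), $\mathbb P(0<f(X_0)<s/20)\le1/20$. Thus

$$
\mathbb P(f(X_0)>0,\ f(X_n)\le0)\le1/20+800n\mathcal E(f)/s^2 .
$$

For $n\le s^2/(16000\,\mathcal E(f))$, the chain started from $\pi(\cdot\,|\,f>0)$ therefore still gives probability at least $4/5$ to $\{f>0\}$. □

PROOF OF THEOREM 3.2. Lemma 2.1(ii) gives $2(1-a)\le\sigma S_k\le C/a$. The upper bound is (3.2) with $M=2$, $\eta=1/32$ and $n\ge3\beta$. For the lower bound, let $f$ be the projection on a leading unit eigenvector of the covariance matrix. Then $s^2=\lambda$ and $\mathcal E(f)\le\sigma^2k/d$, and Lemma A.6 applies. □

PROOF OF COROLLARY 3.3. By Lemma 2.1,

$$
\frac kdS_d^2\le\frac dkS_k^2\le S_d^2,\qquad S_\infty\le S_d\le\frac{S_d^2}{\sqrt d},\qquad S_\infty\le\frac dkS_k\le\frac d{k^{3/2}}S_k^2 .
$$

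The first two sets of inequalities and Theorem 3.2 give (i).

For a constant $c_a>0$ we have $\mathbb P(|Z_A|^2\ge c_ak)\ge1-a/2$. Hence $ac_a\sigma^2k/(2d)\le\mathrm{eff}_k\le\sigma^2k/d$, so $\mathrm{eff}_k$ is of order $k/(dS_k^2)$. The third set of inequalities now gives (ii).

For (iii), use $\sqrt k\le S_k\le\gamma\sqrt k$, $S_\infty\le\gamma d^{1/p}$ and $\gamma\ge1$. □

PROOF OF COROLLARY 3.4. Let $E_A$ be conditional expectation given the components outside $A$, and let $\Gamma=d^{-1}\sum_iE_{\{i\}}$. In this proof, norms and inner products are those of $L^2(\pi)$.

The Metropolis kernel for component $i$ is positive semidefinite and fixes the range of $E_{\{i\}}$. Its Dirichlet form is therefore at most $\|f-E_{\{i\}}f\|^2$. Taking $k=1$ and $\sigma=\eta$ in Theorem 3.1 shows that $\Gamma$ satisfies (3.1) and (A.21), with constant $\beta_1=C\eta^{-2}L^7\lambda dS_\infty\ge d$. So

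$$
\operatorname{Var}_\pi(f)-\eta\|f\|_\infty^2\le\frac{2\beta_1}k\langle f,(I-\Gamma^{2k})f\rangle\le\frac{4\beta_1}k\langle f,(I-\Gamma^k)f\rangle .
$$

Choose $i_1,\dots,i_k$ independently and uniformly, and complete them at random to a set $A$ of size $k$. Then $A$ is uniform. The contraction $U=E_{\{i_1\}}\cdots E_{\{i_k\}}$ satisfies $UE_A=E_AU=E_A$, so $\langle f,(I-U)f\rangle\le2\|f-E_Af\|^2$. Averaging shows that the block Gibbs sampler satisfies (3.1) with constant $8\beta_1/k$. It is positive semidefinite, so (3.2) applies as before. □

### A.3. Proofs of Section 4.

PROOF OF THEOREM 4.1. (i) Before rescaling, almost everywhere,

$$
\partial_iV(x)=2F(x_i)-1+NF(x_i)\,1\{x_i=\max_jx_j\}.
$$

By exchangeability the indicator has mean $1/d$. This gives the stated bounds on $S_\infty$, $S_k$ and the moments, and also $\mathbb E_\pi|\partial_iV|\le2$.

Since at most half of the sample is discarded, $\mathbb E_\pi x_1^2\le C$. The sum of the $d$ smallest variables is 1-Lipschitz in each of the $d+N$ variables. Its variance is therefore at most $Cd$, by the Efron–Stein inequality. Exchangeability now bounds all eigenvalues of the covariance by $C$. As in Lemma 2.1, $(\mathbb E_\pi|\partial_iV|)^2\operatorname{Var}_\pi(x_i)\ge1/3$. So the rescaling factor lies between two absolute constants, and (i) follows.

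(ii) Let $f=\max_iF(x_i)$. Under $\pi$ this is the $d$th order statistic of $d+N$ independent uniform variables. Its law is $\mathrm{Beta}(d,N+1)$, which is log-concave with variance at least $cN/d^2$.

Let $f_A=\max_{i\notin A}F(x_i)$. It is unchanged by an update of $x_A$, so $\mathcal E(f)\le2\mathbb E[(f-f_A)^2]$. Let $J$ be the largest $j$ such that $A$ contains the $j$ largest components. Then $J$ is independent of the order statistics, and $\mathbb P(J\ge j)\le(k/d)^j$. The difference $f-f_A$ is a sum of $J$ uniform spacings. Therefore

$$
\mathbb E[(f-f_A)^2]=\frac{\mathbb E[J(J+1)]}{(d+N+1)(d+N+2)}\le\frac1{d^2}\sum_{j\ge1}2j\Big(\frac kd\Big)^j\le\frac{8k}{d^3}.
$$

Lemma A.6 gives the lower bound $cNd/k$. □

PROOF OF COROLLARY 4.2. The lower bounds on $T_k$ are Theorem 4.1(ii). In the three cases, Theorem 4.1(i) gives, respectively, $S_d\le C\sqrt d$, $S_k\le C\sqrt k$ and $\gamma\le C$. The remaining bounds follow from Theorem 3.2 and the order of $\mathrm{eff}_k$ found above. Theorem 3.2 also gives $T_k\ge ca^2d$ for every $k$, which accounts for the term 1 in each upper bound of Corollary 3.3. □
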